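\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title[Lower bounds for Coulomb energy]{A short proof of the sharp radial lower bounds for Coulomb energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bellazzini, Ghimenti and Ozawa that radial functions in $\dot H^s(\R^3)$, $\frac12<s<\frac32$, with finite Coulomb energy belong to $L^p$ for $\frac{16s+2}{6s+1}<p\le\frac{6}{3-2s}$. The proof rests on the H\"older continuity of $r\varphi(r)$ and uses no weighted inequality. Sharpness follows from the same Fourier formula.
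\end{abstract}

This note concerns the $L^p$ norms that are controlled by the Coulomb energy
$$D(\varphi)=\iint_{\R^3\times\R^3}\frac{|\varphi(x)|^2|\varphi(y)|^2}{|x-y|}\,dxdy$$
together with the norm $\|\varphi\|_{\dot H^s}=\||\xi|^s\hat\varphi\|_{L^2(\R^3)}$, where the Fourier transform is unitary. Throughout, $\frac12<s<\frac32$, and we write
$$p_s=\frac{16s+2}{6s+1},\qquad p^*=\frac{6}{3-2s}.$$
Without any symmetry, Bellazzini, Frank and Visciglia \cite{BFV} proved that
\begin{equation}\label{eq:GN}
\|\varphi\|_{L^p}\le C\,\|\varphi\|_{\dot H^s}^{\beta}\,D(\varphi)^{\frac{1-\beta}{4}},\qquad \beta=\frac{5p-12}{p(4s-1)},
\end{equation}
for $\frac{2+4s}{1+s}\le p\le p^*$. For radial functions the range widens to $p_s<p\le p^*$. This is due to Ruiz \cite{R} for $s=1$ and to Bellazzini, Ghimenti and Ozawa \cite{BGO} for $\frac12<s<\frac32$. Other dimensions and exponents are treated in \cite{MMVS,BGMMV,MN}.

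The proof in \cite{BGO} combines four results: Ruiz's weighted lower bound for $D$, De N\'apoli's weighted pointwise estimate \cite{D}, Pitt's inequality, and the nonradial case of \eqref{eq:GN}. The later fractional proofs also pair Ruiz's bound with a weighted radial inequality, namely De N\'apoli's or Rubin's in \cite{BGMMV} and one of Caffarelli--Kohn--Nirenberg type in \cite{MN}.

Here all of these are replaced by two elementary facts. The first is that $|x-y|\le 2R$ for $x,y$ in the ball $B_R=B(0,R)$, so that
\begin{equation}\label{eq:mass}
\Big(\int_{B_R}|\varphi|^2dx\Big)^2\le 2R\,D(\varphi).
\end{equation}
The second is that, for radial $\varphi$, the function $v(r)=r\varphi(r)$ satisfies
\begin{equation}\label{eq:holder}
|v(r)-v(t)|\le C\,\|\varphi\|_{\dot H^s}\,|r-t|^{s-\frac12},\qquad r,t\ge0.
\end{equation}
(We identify a radial function with its profile.) By \eqref{eq:holder} a large value of $v$ persists on an interval, and \eqref{eq:mass} limits the mass that this interval can carry. This yields the required decay at once. The only other result needed for the embedding is Sobolev's inequality $\|\varphi\|_{L^{p^*}}\le C\|\varphi\|_{\dot H^s}$, see \cite[Theorem 1.38]{BCD}.

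\begin{remark}
Neither fact is new. Estimate \eqref{eq:mass} appears in \cite[Section 2]{MMVS}, where radial decay is also studied for $s=1$, and in \cite{BGMMV}. Estimate \eqref{eq:holder} is the one-dimensional Sobolev--Morrey embedding, applied after the substitution $v=r\varphi$ familiar from the radial wave equation. Its case $t=0$ is the inequality of Cho and Ozawa \cite{CO}. The choice of the length $h$ below plays the role of the frequency splitting in \cite{CO,D}, and passing from decay to integrability goes back to Strauss \cite{S}. The contribution of this note is the direct combination of \eqref{eq:mass} and \eqref{eq:holder}. It uses dimension three and does not give the more general results of \cite{BGMMV,MN}.
\end{remark}

As in \cite{BGO}, let $\mathcal E^s$ be the space of radial $\varphi\in\dot H^s(\R^3)$ with $D(\varphi)<\infty$, normed by
$$\|\varphi\|_{\mathcal E^s}=\big(\|\varphi\|_{\dot H^s}^2+D(\varphi)^{\frac12}\big)^{\frac12}.$$
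The main theorem of \cite{BGO} is the following.

\begin{thm}\label{thm:emb}
If $\frac12<s<\frac32$ and $p_s<p\le p^*$, then $\mathcal E^s$ is continuously embedded in $L^p(\R^3)$.
\end{thm}

The exponent $p_s$ cannot be lowered. This was shown in \cite{BGO} for $s\le1$ and in \cite{BGMMV} in general. One computation will cover all $s$.

\begin{thm}\label{thm:sharp}
If $\frac12<s<\frac32$ and $1\le p<p_s$, then $\mathcal E^s$ is not continuously embedded in $L^p(\R^3)$.
\end{thm}

We also recover the corollary of \cite{BGO}, which is written there with $2p$ in place of $p$ and with $\beta=\frac{\theta}{2-\theta}$. Neither Lieb's compactness lemma nor a Brezis--Lieb lemma is needed.

\begin{cor}\label{cor}
If $\frac12<s<\frac32$ and $p_s<p\le p^*$, then \eqref{eq:GN} holds for all $\varphi\in\mathcal E^s$. If $p<p^*$, the best constant on $\mathcal E^s$ is attained.
\end{cor}

The letter $C$ denotes constants that depend only on $s$ and $p$, and in Section \ref{sec:sharp} also on a fixed bump function.

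\section{Proof of Theorem \ref{thm:emb}}

\begin{prop}\label{prop:holder}
Let $\varphi\in\dot H^s(\R^3)$ be radial. After a change on a null set, $v(r)=r\varphi(r)$ is given by
\begin{equation}\label{eq:sine}
v(r)=\sqrt{\frac2\pi}\int_0^\infty\sin(r\rho)\,\rho\,\hat\varphi(\rho)\,d\rho ,
\end{equation}
and it satisfies $v(0)=0$ and \eqref{eq:holder}.
\end{prop}

\begin{proof}
Let $h=|r-t|>0$. Since $|\sin r\rho-\sin t\rho|\le\min(h\rho,2)$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big(\int_0^\infty|\sin r\rho-\sin t\rho|\,\rho\,|\hat\varphi(\rho)|\,d\rho\Big)^2
&\le\frac{\|\varphi\|_{\dot H^s}^2}{4\pi}\int_0^\infty\frac{\min(h\rho,2)^2}{\rho^{2s}}\,d\rho\\
&=C\,\|\varphi\|_{\dot H^s}^2\,h^{2s-1}.
\end{align*}
The last integral is finite exactly when $\frac12<s<\frac32$. Hence the right side of \eqref{eq:sine} converges absolutely (take $t=0$) and satisfies \eqref{eq:holder}.

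If $\hat\varphi\in L^1$, then \eqref{eq:sine} is Fourier inversion in polar coordinates, because $e^{ix\cdot\xi}$ has mean $\frac{\sin r\rho}{r\rho}$ over the sphere $|\xi|=\rho$ when $|x|=r$. In general, apply this to $\hat\varphi_n=\hat\varphi\,\mathbf 1_{B_n}\in L^1$ and let $n\to\infty$. The integrals converge by dominated convergence, while $\|\varphi-\varphi_n\|_{L^2}\le n^{-s}\|\varphi\|_{\dot H^s}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
By homogeneity it suffices to bound $\|\varphi\|_{L^p}$ when $\|\varphi\|_{\dot H^s}\le1$ and $D(\varphi)\le1$. Then \eqref{eq:mass} reads
\begin{equation}\label{eq:mass1}
4\pi\int_0^r|v(t)|^2dt=\int_{B_r}|\varphi|^2dx\le\sqrt{2r}.
\end{equation}
For $0<h\le r$ there is therefore a point $t\in[r-h,r]$ with $|v(t)|^2\le r^{1/2}/h$, and \eqref{eq:holder} gives
$$|v(r)|\le r^{\frac14}h^{-\frac12}+Ch^{s-\frac12}.$$
For $r\ge1$ we may take $h=r^{\frac1{4s}}$. Dividing by $r$, we obtain
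\begin{equation}\label{eq:decay}
|\varphi(x)|\le C|x|^{-\sigma}\quad\text{for }|x|\ge1,\qquad\text{where }\sigma=\frac{6s+1}{8s}.
\end{equation}
Note that $p_s=2+\frac1{2\sigma}$. Writing $|\varphi|^p=|\varphi|^{p-2}|\varphi|^2$ and using \eqref{eq:decay} and \eqref{eq:mass1}, we find for $R\ge1$
\begin{equation}\label{eq:shell}
\int_{R\le|x|<2R}|\varphi|^pdx\le CR^{-\sigma(p-2)}R^{\frac12}=CR^{-\sigma(p-p_s)}.
\end{equation}
Since $p>p_s$, these bounds are summable over $R=1,2,4,\dots$. Since $p\le p^*$, the inequalities of H\"older and Sobolev give $\int_{B_1}|\varphi|^pdx\le C$. Thus $\|\varphi\|_{L^p}\le C$.
\end{proof}

\begin{remark}
The embedding fails at $p=p_s$, see \cite{BGMMV}, but the proof gives the weak endpoint $\mathcal E^s\hookrightarrow L^{p_s,\infty}$. Indeed, normalize $\varphi$ as above and take $C\ge1$ in \eqref{eq:decay}. For $0<\lambda\le1$ the set $\{|\varphi|>\lambda\}$ lies in $B_R$ with $R=(C/\lambda)^{1/\sigma}$. By \eqref{eq:mass1} its measure is at most $\lambda^{-2}\sqrt{2R}\le C\lambda^{-p_s}$. For $\lambda>1$, Sobolev's inequality bounds the measure by $C\lambda^{-p^*}\le C\lambda^{-p_s}$.
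\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We look for radial functions $u_R$ such that
$$\|u_R\|_{\dot H^s}\le C,\qquad D(u_R)\le C,\qquad \|u_R\|_{L^p}\to\infty\quad\text{as }R\to\infty.$$
We use the thin shells of \cite{R,BGO}, with the same scaling. Putting the bump into $ru(r)$ rather than into $u(r)$ makes the Sobolev estimate a change of variables.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a real function $\psi\in C_c^\infty((0,1))$, $\psi\ne0$. For $R\ge1$ let $h=R^{\frac1{4s}}\le R$ and
\begin{equation}\label{eq:u}
w(r)=h^{s-\frac12}\,\psi\Big(\frac{r-R}{h}\Big),\qquad u_R(x)=\frac{w(|x|)}{|x|}.
\end{equation}
Lemma \ref{lem:Hs} below shows that $\|u_R\|_{\dot H^s}\le C$. As $u_R$ is supported in $R\le|x|\le2R$, for each $p\ge1$ we have
$$\|u_R\|_{L^p}^p=4\pi\int_R^{2R}r^{2-p}|w|^pdr\simeq R^{2-p}h^{p(s-\frac12)+1}=R^{\sigma(p_s-p)},$$
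with implicit constants independent of $R$. This tends to infinity when $p<p_s$. Taking $p=2$ in the same formula gives $\|u_R\|_{L^2}^2\le CR^{1/2}$.

By Newton's theorem \cite[Theorem 9.7]{LL}, the mean of $|x-y|^{-1}$ over the sphere $|y|=t$ is $1/\max(|x|,t)$. Hence
$$D(u_R)\le R^{-1}\|u_R\|_{L^2}^4\le C.$$
So $(u_R)$ is bounded in $\mathcal E^s$ and unbounded in $L^p$.
\end{proof}

\begin{lem}\label{lem:Hs}
The functions \eqref{eq:u} satisfy $\|u_R\|_{\dot H^s}\le C$ for all $R\ge1$.
\end{lem}

\begin{proof}
Formula \eqref{eq:sine}, with the function and its transform exchanged, gives $\rho\,\hat u_R(\rho)=-2\operatorname{Im}\hat w(\rho)$, where $\hat w$ is the Fourier transform on $\R$. Since $|\hat w(\rho)|=h^{s+\frac12}|\hat\psi(h\rho)|$, we get
\[
\|u_R\|_{\dot H^s}^2=4\pi\int_0^\infty\rho^{2s}|\rho\,\hat u_R(\rho)|^2d\rho\le16\pi\int_0^\infty\tau^{2s}|\hat\psi(\tau)|^2d\tau.\qedhere
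\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Replacing $\varphi$ by $A\varphi(\mu\,\cdot)$, with $A,\mu>0$, multiplies $\|\varphi\|_{L^p}$, $\|\varphi\|_{\dot H^s}$ and $D(\varphi)^{1/4}$ by $A\mu^{-3/p}$, $A\mu^{s-3/2}$ and $A\mu^{-5/4}$ respectively. By the definition of $\beta$, the two sides of \eqref{eq:GN} change by the same factor. Since $s\neq\frac14$, any $\varphi\ne0$ can be rescaled so that $\|\varphi\|_{\dot H^s}=D(\varphi)=1$. Then \eqref{eq:GN} follows from Theorem \ref{thm:emb}.

Now let $p<p^*$, so that $0<\beta<1$, and let $K>0$ be the best constant. Choose $\varphi_n\in\mathcal E^s$ with $\|\varphi_n\|_{\dot H^s}=D(\varphi_n)=1$ and $\|\varphi_n\|_{L^p}\to K$. We argue by the Arzel\`a--Ascoli theorem, as is done in \cite{D} for weighted spaces. The functions $r\varphi_n(r)$ vanish at $0$ and are equicontinuous by \eqref{eq:holder}. Hence a subsequence of $(\varphi_n)$ converges pointwise on $\R^3\setminus\{0\}$ to a radial function $\varphi$.

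By \eqref{eq:holder} with $t=0$, we have $|\varphi_n(x)|\le C|x|^{s-3/2}$, and this majorant is in $L^p_{\rm loc}$ because $p<p^*$. Summing \eqref{eq:shell} gives $\int_{|x|\ge R}|\varphi_n|^pdx\le CR^{-\sigma(p-p_s)}$ for all $n$ and all $R\ge1$. Therefore $\varphi_n\to\varphi$ in $L^p(\R^3)$, and $\|\varphi\|_{L^p}=K$. Finally, $\|\varphi\|_{\dot H^s}\le1$ by weak lower semicontinuity and $D(\varphi)\le1$ by Fatou's lemma. So $\varphi$ attains the best constant.
\end{proof}

\end{document}
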